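\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wt}{\widetilde}

\title[De-Poissonization and mixing of leaf replanting]{De-Poissonization and the mixing time\\ of the down-up chain on plane trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

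\begin{abstract}
We study the Markov chain on plane trees with $n$ edges that removes a random leaf and replants it in a random corner. We prove that its relaxation time and its worst-case mixing time, in total variation and in the uniform distance, are all $n^{1+1/(2a)+o(1)}=n^{2.26498\ldots+o(1)}$, where $a\in(0,1/2)$ solves $\Gamma(1-a)^2/\Gamma(1-2a)=1/2$. For Aldous's chain on cladograms the corresponding order is $n^2$. The exponent is found in a Poissonized model. The main work is to return to fixed size without losing it, although the total mass is not autonomous and no time-change is available. We do this by a variance inequality that compares sampled subtrees on successive scales. As an application, we show that the Fredkin chain on Dyck paths mixes within $O(n^{4.265})$ steps.
\end{abstract}

\subjclass[2020]{60J10, 60J80, 60C05}
\keywords{Down-up chain, plane tree, mixing time, Poissonization, splitting tree, Fredkin chain}
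\maketitle

\section{Introduction.}

In this paper, we determine the mixing time exponent of a down-up Markov chain on plane trees of fixed size. The best understood chain of this kind is Aldous's chain on cladograms \cite{Ald00}, which removes a leaf, contracts its branch point and reinserts the leaf in the middle of a random edge. Its relaxation time \cite{Schw} and mixing time \cite{FT} are of order $n^2$, and on this time scale it is described by the Aldous diffusion \cite{LMW,FPRW}. The construction in \cite{FPRW} is based on self-similar interval partition evolutions. Shi and Winkel \cite{SW1,SW2} extended these to a three-parameter family, with a view to more general tree-valued dynamics.

That programme relies on \emph{Poissonization}: deletions and insertions are given independent clocks, so that disjoint subtrees decouple. The total mass of the limit is then a squared Bessel process, and one returns to fixed mass by normalising and changing time \cite[Section 1]{SW1}. We consider a chain that never contracts or subdivides an edge. Its Poissonized version is again tractable, but its total mass is not a Markov process, and the fixed-size chain is not obtained by a time-change.

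Let $\bT_n$ be the set of rooted plane trees with $n$ edges, and $\mu_n$ the uniform distribution on $\bT_n$. We write $|T|$ for the number of edges of $T$. A \emph{leaf} is a non-root vertex without children. A \emph{corner} is a position where a new leaf can be inserted. A vertex with $k$ children has $k+1$ corners, so $T$ has $2|T|+1$ corners, which are ordered along its contour.

\begin{definition}[Leaf replanting chain]
Given $T\in\bT_n$, choose a non-root vertex uniformly at random. If it is a leaf, remove it and insert a leaf in a uniformly chosen corner of the remaining tree. Otherwise, do nothing.
\end{definition}

On Dyck paths, a step removes a peak and reinserts it at a uniform position. The transition matrix $P$ is symmetric. We denote by $t_{\rm rel}$ the inverse of its spectral gap, by $t_{\rm mix}$ the first time at which $\max_T\|P^t(T,\cdot)-\mu_n\|_{\rm TV}\le1/4$, and by $t_\infty$ the first time at which $\max_{T,T'}|P^t(T,T')/\mu_n(T')-1|\le1/4$.

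\begin{theorem}\label{thm:main}
Let $a=0.39526\ldots$ be the unique solution in $(0,1/2)$ of
\begin{equation}\label{eq:a}
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac12 .
\end{equation}
Then each of $t_{\rm rel}$, $t_{\rm mix}$ and $t_\infty$ equals $n^{1+1/(2a)+o(1)}$, as $n\to\infty$. The exponent is $2.26498\ldots$
\end{theorem}

Caraceni and Stauffer \cite{CS} introduced leaf replanting as a variant of the \emph{leaf translation} chain, known in physics as the Fredkin chain. There, the chosen leaf stays put, moves to the previous corner or moves to the next corner, each with probability $1/3$; a move beyond either end of the contour is suppressed. Improving on Movassagh \cite{Mov}, they bounded the relaxation time of leaf translation by $O(n^{9/2})$, which gives a mixing time $O(n^{11/2})$. Our estimates improve both bounds.

\begin{corollary}\label{cor:fredkin}
The relaxation time and the uniform mixing time of the leaf translation chain on $\bT_n$ are at most $n^{3+1/(2a)+o(1)}$.
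\end{corollary}

Leaf replanting is also a version of the ``amoeba'' algorithm for branched polymers. Simulations of van der Hoek, Rosa and Everaers \cite{HRE} suggest an equilibration exponent near $2.4$ for that algorithm. Equation \eqref{eq:a} is familiar from the mode-coupling theory of glasses \cite{BGS,Leu}, where $a$ is the critical decay exponent. Equations of this type have been derived non-rigorously for kinetically constrained models on trees \cite{PR}; rigorous power-law bounds for such a model are in \cite{CMRT}. We use no result from this literature.

The main part of Theorem \ref{thm:main} is the upper bound. Let $T\sim\mu_n$. Sample vertices of $T$ uniformly and independently until, together with the root, they span at least $s$ edges, and let $R^s$ be the plane tree that they span. We call it a \emph{skeleton}. The subtrees hanging off $R^s$ have up to about $(n/s)^2$ edges. The next result bounds the time needed to randomise all of them. Let $\cE(F)=\langle F,(I-P)F\rangle_{\mu_n}$.

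\begin{theorem}\label{thm:scales}
For each $\beta\in(0,a)$ there are $C,M<\infty$ such that, for all large $n$, all integers $s\in[M\sqrt n,\,n/M]$ and all $F\colon\bT_n\to\mathbb R$,
\[
v(s):=\bE\big[\Var(F(T)\mid R^s)\big]\le C\,n\,(n/s)^{1/\beta}\,\cE(F).
\]
\end{theorem}

We prove this by comparing $v(s)$ with $v(Ls)$, for a large constant $L$. Given $R^s$, the finer skeleton consists of many small pieces, which interact only through their total size. Without the interaction, a Poissonized calculation bounds their relaxation time by $CL^{1/\beta}$. The interaction is strong, but it is repulsive and nearly of rank one. We show that it costs a factor that does not depend on $L$. This is what allows us to multiply over all scales without changing the exponent.

Several tools are borrowed. The growth of skeletons is a discrete form of Aldous's line-breaking construction \cite{Ald93}. Splitting trees \cite{Lam} were linked to up-down chains in \cite{RW}. We use the Bochner-type inequality of \cite{BCDP}, and the observation of \cite{KKO} that positive definite repulsion has a favourable sign in it. Tracking variance while information is revealed follows the methods of spectral independence and localisation schemes \cite{ALO,CE}. The cut-off argument in Section \ref{sec:one} is the IMS localisation of spectral theory.

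Some questions remain open.
\begin{itemize}
\item We do not remove the $o(1)$ from the exponent, and we do not prove a scaling limit at fixed size. We expect a diffusion on Brownian continuum random trees on the time scale $n^{1+1/(2a)}$.
\item We do not expect Corollary \ref{cor:fredkin} to be sharp.
\item Our trees carry no colours, and Lemma \ref{lem:top} depends on this. So we make no claim about edge flips on quadrangulations, which are compared with coloured trees in \cite{CS}.
\end{itemize}

\subsection{Organisation of the paper.}
Section \ref{sec:prel} collects facts about skeletons and reversible chains. In Section \ref{sec:pois}, we study two Poissonized chains and prove the lower bound in Theorem \ref{thm:main}. Section \ref{sec:one} compares $v(s)$ with $v(Ls)$. In Section \ref{sec:end}, we treat the finest and coarsest scales and complete the proofs. Two computations are deferred to the appendix. Throughout, $c$ and $C$ are positive constants that may depend on $\beta$ and may change from line to line. Further dependence is shown by subscripts.

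\section{Preliminaries on skeletons and reversible chains.}\label{sec:prel}

\subsection{Sampled skeletons.}
A \emph{filling} of a plane tree $R$ with $|R|=S\le n$ grafts a plane tree, possibly trivial, by its root into each corner of $R$, so that the result has $n$ edges. By the ballot theorem, the number of fillings is
\[
w(S)=\frac{2S+1}{2n+1}\binom{2n+1}{n-S}=b(S)-b(S+1),\qquad\text{where } b(S):=\binom{2n}{n-S}.
\]
We set $w(S)=b(S)=0$ for $S>n$. Note that
\begin{equation}\label{eq:rho}
\rho(S):=\frac{w(S+1)}{w(S)}=\frac{(2S+3)(n-S)}{(2S+1)(n+S+2)}\ \ge\ \frac{b(S+1)}{b(S)}=\frac{n-S}{n+S+1},
\end{equation}
and that both ratios decrease in $S$.

Fix a \emph{base} tree $R_0$, which is the one-vertex tree $\circ$ unless we say otherwise. Let $T$ be a uniform filling of $R_0$, and let $X_1,X_2,\ldots$ be independent uniform non-root vertices of $T$. Let $R_k$ be the union of $R_0$ and the ancestral lines of $X_1,\ldots,X_k$. Given $R_k$ and the positions of $X_1,\ldots,X_k$ in it, $T$ is a uniform filling of $R_k$. The same holds at stopping times.

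Hence, if $|R_k|=S$, then $X_{k+1}$ is any given non-root vertex of $R_k$ with probability $1/n$. It is the end of a new path of $j\ge1$ edges in any given corner with probability
\begin{equation}\label{eq:next}
\frac{w(S+j)}{n\,w(S)}.
\end{equation}
Summing over corners and lengths, the increment $J=|R_{k+1}|-S$ satisfies
\begin{equation}\label{eq:J}
\bP(J\ge j)=\frac{n-S}{n}\prod_{i=1}^{j-1}\Big(1-\frac{2(S+i)+1}{n+S+i+1}\Big),\qquad j\ge1.
\end{equation}
Each corner receives $X_{k+1}$ with probability $(n-S)/(n(2S+1))$. So, for any $D$ non-root vertices of $R_k$ that have at least $2D-1$ corners in total,
\begin{equation}\label{eq:hit}
\bP(X_{k+1}\text{ is one of them, or branches off $R_k$ at one of them})\ge\frac{2D-1}{2S+1}.
\end{equation}

For an integer $s>|R_0|$, let $R^s$ be the first $R_k$ with at least $s$ edges. The operator $K_sF=\bE[\,\bE[F\mid R^s]\mid T]$ is a reversible Markov kernel with $0\le K_s\le I$, and
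\[
\langle F,(I-K_s)F\rangle=\bE[\Var(F\mid R^s)].
\]
Given a possible value $R$ of $R^s$, take a uniform filling of $R$ and sample new vertices in it. We denote the resulting \emph{fresh} skeletons over the base $R_0$ by $R'_k$ and $R'^s$. The kernel $\widehat K_s$ from $R$ to $R'^s$ has the same non-zero eigenvalues as $K_s$.

\begin{lemma}\label{lem:fresh}
Let $\sqrt n\le s\le n/400$, and let $R$ be any possible value of $R^s$.
\begin{enumerate}
\item For $k=\lfloor400s^2/n\rfloor$, we have $\bP(|R'_k|<s)\le Ce^{-cs^2/n}$.
\item If $R_0=\circ$, then $\bE|R'^s|\le\frac78|R|+3s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=|R|$. The tree $R$ is a tree with fewer than $s$ edges, to which a path $\Pi$ with more than $S-s$ edges has been attached. The union $U_k=R\cup R'_k$ grows according to \eqref{eq:next}, and all its new edges belong to $R'_k$. In particular $|U_k|<S+s$ as long as $|R'_k|<s$.

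(1) Suppose $S\le4s$. While $|U_k|<5s$, each increment is at least $n/(100s)$ with conditional probability at least $1/2$, by \eqref{eq:J}. It suffices to have $100s^2/n$ such increments, so a binomial tail bound applies. If $S>4s$, apply \eqref{eq:hit} in $U_k$ to the vertices of $\Pi$ beyond the first $s$. While $|R'_k|<s$, each sample hits this set with conditional probability at least $(2S-4s-1)/(2S+2s+1)\ge1/3$. One hit makes $|R'_k|\ge s$.

(2) By \eqref{eq:J}, the overshoot of $|U_k|$ over the level $S+s$ has mean at most $n/s\le s$. So $\bE|R'^s\setminus R|\le2s$. If $S<8s$, then $|R'^s\cap R|\le\frac78S+s$. If $S\ge8s$, then with probability at least $1/3$ the first sample hits $\Pi$ between positions $s+1$ and $S/2$. In that case $R'^s$ is the ancestral line of this sample, and $|R'^s\cap R|\le s+S/2\le\frac58S$. Hence $\bE|R'^s\cap R|\le\frac78S$.
\end{proof}

\subsection{Three facts about reversible chains.}
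The first is the usual Lyapunov criterion.

\begin{lemma}\label{lem:lyap}
Consider a reversible chain on a finite set, with generator $\cL$ and Dirichlet form $\cD$. If $V>0$ and $\cL V\le-\gamma V$ on a set $D$, then $\gamma\|f\|^2\le\cD(f)$ for all $f$ that vanish outside $D$.
\end{lemma}

\begin{proof}
Term by term, $\cD(f)\ge\cD(f^2/V,V)$, and the right-hand side equals $-\langle f^2/V,\cL V\rangle$.
\end{proof}

The second is a case of Harris's theorem, in the form of \cite{HM}. Let $K$ be a Markov kernel on a finite set, and let $V\ge0$ satisfy $KV\le\frac78V+3$. Suppose that $K(x,\cdot)\ge\delta\nu$ for a probability measure $\nu$ and all $x$ with $V(x)\le50$. Then the eigenvalue $1$ is simple, and all other eigenvalues have modulus at most $1-\delta'$, where $\delta'>0$ depends only on $\delta>0$.

The third is the spectral profile bound \cite[Theorem 1.1]{GMT}. For a kernel $P$ that is reversible with respect to $\mu$, let $\Lambda(r)$ be the infimum of $\cE(F)/\Var(F)$ over non-constant $F\ge0$ whose support has measure at most $r$. Then $e^{t(P-I)}$ is within uniform distance $1/4$ of $\mu$ as soon as
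\begin{equation}\label{eq:GMT}
t\ge\int_{4\min\mu}^{16}\frac{2\,dr}{r\Lambda(r)}.
\end{equation}
If the spectrum of $P$ lies in $[-1/3,1]$, then the same holds for $P^{2\lceil t\rceil}$. Indeed, $x^2\le e^{x-1}$ on this interval, and for a positive semidefinite reversible kernel the uniform distance is attained on the diagonal.

The leaf replanting kernel is positive semidefinite, since it resamples $T$ given partial information. If $\Gamma_F(U)$ is the variance of $F$ under the insertion of a leaf in a uniform corner of $U\in\bT_{n-1}$, then
\begin{equation}\label{eq:form}
\cE(F)=\frac1n\,\bE\sum_{\text{leaves }\ell\text{ of }T}\Gamma_F(T-\ell).
\end{equation}

\section{Poissonized chains, and the proof of the lower bound in Theorem \ref{thm:main}.}\label{sec:pois}

\subsection{A bilinear form and a renewal identity.}
Write $\wt f(q)=q\int_0^\infty e^{-qt}f(t)\,dt$. For continuous functions $f_1,f_2$ on $(0,\infty)$ that decrease to $0$, let $\nu_i=-df_i$ and
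\[
B(f_1,f_2)(t):=\nu_1\otimes\nu_2\{(u,u')\colon u,u'\le t<u+u'\}=\int_0^t\big(f_1(t-u)-f_1(t)\big)\,\nu_2(du).
\]
The form $B$ is symmetric. If $f_1,f_2$ are $C^1$ on $[0,\infty)$, then $(f_1*f_2)'=f_1f_2-B(f_1,f_2)$. So $\wt f_1\wt f_2$ is the transform of $f_1f_2-B(f_1,f_2)$. Replacing one argument at a time, we also obtain a comparison principle:
\begin{equation}\label{eq:comp}
f_1\le f_2\text{ on }(0,t]\text{ and }f_1(t)=f_2(t)\quad\Longrightarrow\quad B(f_1,f_1)(t)\le B(f_2,f_2)(t).
\end{equation}
For $f(t)=t^{-\beta}$ with $\beta\in(0,1/2)$, we have $B(f,f)=\kappa(\beta)f^2$, where
\[
\kappa(\beta)=\beta\int_0^1\big((1-u)^{-\beta}-1\big)u^{-1-\beta}\,du=1-\frac{\Gamma(1-\beta)^2}{\Gamma(1-2\beta)}.
\]
The function $\kappa$ increases strictly from $0$ to $1$. So \eqref{eq:a} has a unique solution, and $\kappa(a)=1/2$.

Next, consider a population founded by one immortal individual. Everyone gives birth at rate $h$ while alive, and all other individuals have independent lifetimes distributed as $\zeta$. Let $\phi(t)$ be the probability that only the founder is alive at time $t$. Suppose that $Y=1/\phi$ is bounded. Then
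\begin{equation}\label{eq:split}
1/\wt Y(q)=1-h\,\big(1-\bE e^{-q\zeta}\big)/q .
\end{equation}
This is the scale function identity for splitting trees \cite{Lam}, and we recall its proof. Let $\psi(t)$ be the probability that an individual born at time $0$, or one of its descendants, is alive at time $t$. Then $\phi(t)=\exp(-h\int_0^t\psi)$ and $1-\psi(t)=\bE[\phi(t)/\phi(t-\zeta);\zeta\le t]$. Hence $Y'(t)=hY(t)-h\,\bE[Y(t-\zeta);\zeta\le t]$ and $Y(0)=1$, which gives \eqref{eq:split}.

\subsection{The Poissonized leaf chain.}
On the set of all finite plane trees, delete each leaf at rate $1$ and insert a leaf in each corner at rate $1/4$. The rates grow linearly in $|T|$, so there is no explosion. The chain is reversible with respect to $\pi(T)=\frac12 4^{-|T|}$. It is also monotone. If $T$ is a subtree of $T'$ with the same root, select one corner of $T'$ inside each corner of $T$, and use common clocks for these corners and for common vertices. This preserves the inclusion.

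Let $H_t$ be the semigroup, and write $\phi(t)=H_t(\circ,\circ)=(1+g(t))/2$. By the spectral theorem, $g$ is positive, is $C^1$ on $[0,\infty)$ and decreases from $1$ to $0$.

\begin{lemma}\label{lem:lower}
For each $\beta\in(a,1/2)$, we have $g(t)\ge c\min\{1,t^{-\beta}\}$ for all $t>0$.
\end{lemma}

\begin{proof}
The children of the root form a population as in \eqref{eq:split}, with $h=1/4$. The subtree above a child evolves as a copy of the chain, and the child is deleted at rate $1$ while this copy is in the state $\circ$. By the renewal property, $\sum_{j\ge1}(\bE e^{-q\zeta})^j=\wt\phi/q$, that is, $(1-\bE e^{-q\zeta})/q=1/(q+\wt\phi)$. Put $G=g/(1+g)$, so that $Y=2(1-G)$, $g-G=gG$ and $G(0)=1/2$. Then \eqref{eq:split} becomes
\[
2\wt G\,\wt g=\wt{gG}+2q(1-2\wt G),\qquad\text{equivalently}\qquad 2B(g,G)=gG+4G'.
\]
Since $-g'\ge-G'\ge0$, we obtain $2B(G,G)\le G^2/(1-G)$.

Let $f(t)=\min\{1,t^{-\beta}\}$. By scaling and monotone convergence, $B(f,f)(t)/f(t)^2\to\kappa(\beta)>1/2$. Choose $t_0$ and $\varepsilon>0$ such that $2B(f,f)>f^2/(1-\varepsilon)$ on $[t_0,\infty)$ and $G>\varepsilon f$ on $[0,t_0]$. At a first time when $G=\varepsilon f$, \eqref{eq:comp} would give $2B(G,G)>G^2/(1-\varepsilon)\ge G^2/(1-G)$. This is impossible, so $g\ge G>\varepsilon f$.
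\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $A$ be a large constant, choose $t$ with $g(t)=An^{-1/2}$, and put $u(U)=\phi(t)-H_t(U,\circ)$. By monotonicity, $0\le u\le1$. Also $u(\circ)=0$ and $\pi(u)=g(t)/2$. Since $xe^{-2xt}\le e^{-xt}/t$ for $x\ge0$, the spectral theorem gives
\begin{equation}\label{eq:energy}
\sum_U\pi(U)\sum_{\text{leaves }\ell\text{ of }U}\big(u(U)-u(U-\ell)\big)^2\le\frac{g(t)}{4t}.
\end{equation}
Let $d=\lfloor\sqrt n\rfloor$ and $F(T)=\sum_xu(T_x)$, where the sum is over vertices $x$ at depth $d$, and $T_x$ is the subtree rooted at $x$. Under $\mu_n$, the expected number of such $x$ with $T_x=U$ is
\[
\frac{d}{m}\binom{2m}{m-d}\Big/|\bT_n|,\qquad m=n-|U|,
\]
by the ballot theorem. By Stirling's formula, this is at most $C\sqrt n\,\pi(U)$ for all $U$, and at least $c\sqrt n\,\pi(U)$ if $|U|\le n/2$. As $\pi(|U|>n/2)\le Cn^{-1/2}$, we can fix $A$ so that $\bE F\ge1$. The height of $T$ is less than $d$ with probability bounded away from $0$ \cite{Ald93}, and then $F=0$. So $\Var F\ge c$. On the other hand, \eqref{eq:form} and \eqref{eq:energy} give
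\[
\cE(F)\le\frac1n\,\bE\sum_\ell\big(F(T)-F(T-\ell)\big)^2\le\frac{C\sqrt n\,g(t)}{nt}\le\frac{C}{nt}.
\]
By Lemma \ref{lem:lower}, $t_{\rm rel}\ge cnt\ge cn^{1+1/(2\beta)}$ for each $\beta\in(a,1/2)$. Finally, $t_\infty\ge t_{\rm mix}\ge(t_{\rm rel}-1)\log2$; see \cite[Chapter 12]{LP}.
\end{proof}

\subsection{Marked chains.}
For the upper bound we need dynamics on skeletons. Let $\cX$ be the set of finite plane trees in which some non-root vertices, including all leaves, are marked. Write $\#x$ for the number of marks of $x\in\cX$. To \emph{erase} a mark is to remove it and then keep only the root and the ancestral lines of the remaining marks.

Fix $\theta>0$ and $S_0\ge0$, and let $N=2S_0+1$. For $\omega=(x_1,\ldots,x_N)\in\cX^N$, put $S=S(\omega)=S_0+\sum_i|x_i|$. Then $\omega$ has $2S+1$ corners in total.

\begin{definition}[Marked chain with weight $W$]
Each mark is erased at rate $1$. Each unmarked non-root vertex becomes marked at rate $\theta$. In each corner and for each $j\ge1$, a path of $j$ edges, marked at its end, is attached at rate $\theta W(S+j)/W(S)$.
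\end{definition}

We call the last two kinds of move \emph{births}. The chain is reversible with respect to $\mu_W(\omega)\propto\theta^{\sum_i\#x_i}W(S)$. Its Dirichlet form is
\[
\cD_W(f)=\bE\sum_{\text{births }\omega\to\omega'}\mathrm{rate}(\omega,\omega')\,\big(f(\omega')-f(\omega)\big)^2 .
\]

For $W(S)=p^S$ with $p\in(0,1)$, the coordinates evolve independently. We call this the \emph{$p$-chain}. Say that $\omega\le\omega'$ if $\omega$ is obtained from $\omega'$ by erasing marks. The coupling of the previous subsection, with common clocks for the marks and vertices of $\omega$, shows that the $p$-chain is monotone. Decomposing at the root, $Z=\sum_{x\in\cX}\theta^{\#x}p^{|x|}$ is the minimal solution of $Z=1+pZ((1+\theta)Z-1)$. If $\Delta^2:=(1-p)^2-4p\theta>0$, this gives
\begin{equation}\label{eq:Z}
Z=\frac{2}{1+p+\Delta},\qquad \bE|x_1|=p\,\partial_p\log Z=\frac{p}{1+p+\Delta}\Big(\frac{1-p+2\theta}{\Delta}-1\Big).
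\end{equation}

\begin{proposition}\label{prop:gc}
Let $\beta\in(0,a)$. There are $c,\theta_0>0$ such that the following holds if $\theta\le\theta_0$ and $0<\Delta\le\sqrt\theta$. With $\gamma=c(\Delta/\sqrt\theta)^{1/\beta}$, the hitting time $\tau$ of $\circ$ by one coordinate of the $p$-chain satisfies $\bE_x[e^{\gamma\tau}]<\infty$ for all $x\in\cX$.
\end{proposition}

\begin{proof}
\emph{Step 1: an equation for the return probability.} Let $\phi(t)=(1+g(t))/Z$ be the probability that a coordinate started from $\circ$ is at $\circ$ at time $t$. Again $g$ is $C^1$ and decreases to $0$. Since $(1-p)^2\le5\theta$, we have $g(0)=Z-1\le3\sqrt\theta$. The children of the root form a population as in \eqref{eq:split}, with $h=\theta p/(1-p)$.

For a given child, consider the pair formed by its mark and the subtree above it. The two components evolve independently, and the child disappears when the pair reaches the state (unmarked, $\circ$). Run on its own, the pair leaves this state at rate $\theta+h=h/p$. Because path lengths are geometric, its state just after leaving has the law of a newborn child. So $\zeta$ is distributed as the length of an excursion of the pair. The return probability of the pair is
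\[
\phi_1(t)=\phi(t)\,\frac{1+\theta e^{-(1+\theta)t}}{1+\theta}=\frac{1+g_1(t)}{Z(1+\theta)},\qquad g_1:=g+\theta e^{-(1+\theta)t}(1+g).
\]
The renewal equation for $\phi_1$ is $1/\wt{\phi_1}=1+(h/p)(1-\bE e^{-q\zeta})/q$. Together with \eqref{eq:split}, this yields $1/\wt Y+p/\wt{\phi_1}=1+p$.

Put $G=g/(1+g)$, so that $Y=Z(1-G)$, and let $r=p(1+\theta)Z^2$. Then $1+r=(1+p)Z$ and $1-r=Z\Delta$. The equation becomes $\wt G-r\wt{g_1}=-(1+r)\wt G\,\wt{g_1}$, that is,
\begin{equation}\label{eq:mct}
G-rg_1=(1+r)\big(B(G,g_1)-Gg_1\big).
\end{equation}
For small $\theta$, the definitions give
\begin{equation}\label{eq:g1}
0\le g_1-G\le(1+3\sqrt\theta)G^2+2\theta e^{-t},\qquad -g_1'\le(1+C\sqrt\theta)(-G')+2\theta e^{-t}.
\end{equation}

\emph{Step 2: polynomial decay.} Since $0<1-r\le C\sqrt\theta$, \eqref{eq:mct} and \eqref{eq:g1} imply
\[
2B(G,g_1)\ge(1-C\sqrt\theta)G^2-2\theta e^{-t}.
\]
Suppose that $u\mapsto u^\beta G(u)$ attains its maximum over $[0,t]$ at $t\ge1$. Then $G(t-u)\le G(t)(1-u/t)^{-\beta}$, so \eqref{eq:comp} and \eqref{eq:g1} give
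\[
B(G,g_1)(t)\le(1+C\sqrt\theta)\,\kappa(\beta)\,G(t)^2+C\theta\,G(t)/t .
\]
As $2\kappa(\beta)<1$, for small $\theta$ we get $G(t)^2\le C\theta G(t)/t+C\theta e^{-t}$. Hence $t^\beta G(t)\le C\sqrt\theta$ at every such $t$. The same bound is trivial for $t\le1$. Therefore
\begin{equation}\label{eq:poly}
G(t)\le C\sqrt\theta\,t^{-\beta},\qquad t>0 .
\end{equation}

\emph{Step 3: exponential decay.} Define $\gamma\le1/2$ by $\sqrt\theta\gamma^\beta=\varepsilon\Delta$, with $\varepsilon$ small. For $t_1<\infty$, let
\[
\xi=\gamma\int_0^{t_1}e^{\gamma t}G\,dt,\qquad \eta=\gamma\int_0^{t_1}e^{\gamma t}(g_1-G)\,dt .
\]
We have $B(f_1,f_2)(t)-f_1(t)f_2(t)=\iint(1_{u+u'>t}-1_{u>t}-1_{u'>t})\,\nu_1(du)\nu_2(du')$. Moreover, $\Phi(u)=e^{\gamma(u\wedge t_1)}-1$ satisfies $\Phi(u+u')-\Phi(u)-\Phi(u')\le\Phi(u)\Phi(u')$. Integrating \eqref{eq:mct} against $\gamma e^{\gamma t}$ over $[0,t_1]$ therefore gives
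\[
\Delta\,\xi\le\eta+2\xi(\xi+\eta).
\]
Split the integral for $\eta$ at $t=1/\gamma$. By \eqref{eq:g1} and \eqref{eq:poly},
\[
\eta\le C\theta\gamma^{2\beta}+C\sqrt\theta\gamma^\beta\xi\le C\varepsilon(\Delta^2+\Delta\xi).
\]
For small $\varepsilon$, these two inequalities exclude $\xi=\Delta/4$. Since $\xi$ is continuous in $t_1$ and starts from $0$, it stays below $\Delta/4$. In particular, $\gamma\int_0^\infty e^{\gamma t}g\,dt\le1/2$.

Finally, start the coordinate in equilibrium. Then $1/Z=\bE[\phi(t-\tau);\tau\le t]$, that is, $\bP(\tau>t)=\bE[g(t-\tau);\tau\le t]$. Integrating as before, $\bE e^{\gamma(\tau\wedge t_1)}-1\le\frac12\bE e^{\gamma(\tau\wedge t_1)}$. So $\bE e^{\gamma\tau}\le2$. This suffices, because every state has positive equilibrium probability.
\end{proof}

\begin{corollary}\label{cor:gc}
Let $p,\theta,\gamma$ be as in Proposition \ref{prop:gc}.
\begin{enumerate}
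\item Suppose that $0<W(S+1)\le pW(S)$ for all $S$, and restrict each coordinate to at most $n$ edges. Let $\omega^i$ be $\omega$ with $x_i$ replaced by $\circ$. Then $\sum_i\bE\big(f(\omega)-f(\omega^i)\big)^2\le\cD_W(f)/\gamma$.
\item If $D\subset\cX^N$ has equilibrium probability at most $1/2$ for the $p$-chain, then its exit time $\tau_D$ satisfies $\bE_\omega[e^{\gamma\tau_D/4}]<\infty$ for all $\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The function $V(x)=\bE_x[e^{\gamma\tau}]$ is increasing, and satisfies $\cL V=-\gamma V$ off $\circ$ for the $p$-chain. Given the other coordinates, the birth rates of $x_i$ under $W$ are at most those of the $p$-chain. So $\cL V\le-\gamma V$ off $\circ$ for these rates. Apply Lemma \ref{lem:lyap} to $f(\omega)-f(\omega^i)$ and sum over $i$.

(2) By Proposition \ref{prop:gc} and the spectral theorem, one coordinate killed at $\circ$ has bottom of spectrum at least $\gamma$. Since $\Var f\le\|f-f(\circ)\|^2$, each coordinate has spectral gap at least $\gamma$, and so does the product. If $f$ vanishes outside $D$, then $\|f\|^2\le2\Var f$. Hence $\bP_\omega(\tau_D>t)=O(e^{-\gamma t/2})$.
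\end{proof}

\section{De-Poissonization across one scale.}\label{sec:one}

We now take the weight $w$. This describes the marked skeleton in a uniform filling of a base with $S_0$ edges, when vertices outside the base are marked independently with probability $\theta/(1+\theta)$. The point of the next result is that $c$ does not depend on $\lambda_0$.

\begin{proposition}\label{prop:gap}
Let $\beta\in(0,a)$. There is $c>0$ such that for each $\lambda_0\ge100$ there is $M<\infty$ with the following property. If $M\sqrt n\le S_0\le n/M$ and $\lambda:=\theta n^2/S_0^2\in[\lambda_0,2\lambda_0]$, then the marked chain with weight $w$ has spectral gap at least $c\lambda_0^{-1/(2\beta)}$.
\end{proposition}

\begin{proof}
In this proof, $o(1)$ refers to $M\to\infty$ with $\lambda_0$ fixed. Put $m=S_0^2/n\ge M^2$ and
\[
S[y]=\big\lfloor S_0\sqrt{\lambda+y}\,\big\rfloor,\qquad y\in[1/8,4].
\]
Let $p$ be either of the two ratios in \eqref{eq:rho}, evaluated at $S[y]$. Then $1-p=(2+o(1))S[y]/n$ and $\Delta=(2+o(1))\sqrt y\,S_0/n$. So Corollary \ref{cor:gc} applies to all these $p$, with a common
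\[
\gamma=c\lambda_0^{-1/(2\beta)}.
\]
Let $p_0=\rho(S[1/4])$ and $p_1=\rho(S[1/8])$. By \eqref{eq:Z}, $Z-1\le C_{\lambda_0}S_0/n$ at $p_1$. Also $p_1/p_0\ge1+c_{\lambda_0}S_0/n$. Hence
\begin{equation}\label{eq:mom}
\sum_{x\in\cX}\theta^{\#x}p_0^{|x|}|x|^k\le C_{\lambda_0}(n/S_0)^{k-1},\qquad k=2,4 .
\end{equation}
By \eqref{eq:Z}, \eqref{eq:mom} and Chebyshev's inequality, for $y\in\{1/2,2\}$ the equilibrium of the $p$-chain satisfies
\begin{equation}\label{eq:lln}
S/S[y]\to y^{-1/2}\quad\text{in probability.}
\end{equation}

\emph{Step 1: a modified weight.} For a weight $W$, let $c_W(S)=\log\big(W(S+1)^2/(W(S)W(S+2))\big)$. On the interval $[S[1/4],S[4]]$, \eqref{eq:rho} shows that $c_w=(2+o(1))/n$ and that $c_w$ has Lipschitz constant $O(1/(nS_0))$. Let $I=[S[1/3],S[3]]$. Take $\psi\colon\mathbb Z\to[0,1]$ equal to $1$ on $I$ and to $0$ outside $[S[1/4],S[4]]$, with Lipschitz constant $C_{\lambda_0}/S_0$. Define $W>0$ by $W=w$ on $I$ and $c_W=\psi c_w$. Then, for all $S$,
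\begin{equation}\label{eq:W}
W(S+1)\le p_0W(S),\qquad 0\le c_W(S)\le\frac3n,\qquad|c_W(S+1)-c_W(S)|\le\frac{C_{\lambda_0}}{nS_0}.
\end{equation}
Restrict each coordinate to at most $n$ edges. We claim that
\begin{equation}\label{eq:Wgap}
\Var_{\mu_W}(f)\le2\,\cD_W(f)/\gamma .
\end{equation}

Consider an auxiliary chain in which each $x_i\ne\circ$ is replaced by $\circ$ at rate $1$. In reverse, for $z=(i,x)$ with $x\ne\circ$, the tree $x$ is placed in coordinate $i$ at rate
\[
r(\omega,z)=1_{\{x_i=\circ\}}\,\theta^{\#x}\,W(S+|x|)/W(S).
\]
Write $\nabla_zf=f(\omega+z)-f(\omega)$. The Dirichlet form is $\cA(f)=\bE\sum_zr(\omega,z)(\nabla_zf)^2$, which is the left-hand side in Corollary \ref{cor:gc}(1). By Lemma \ref{lem:bochner}, the generator $\cL$ satisfies
\begin{equation}\label{eq:boch}
\bE(\cL f)^2\ge\cA(f)+\bE\sum_{z,z'}r(\omega,z)\big(r(\omega,z')-r(\omega+z,z')\big)\nabla_zf\,\nabla_{z'}f .
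\end{equation}
For $z=(i,x)$ and $z'=(i',x')$, with $k=|x|$ and $l=|x'|$, we have $r(\omega+z,z')=1_{\{i\ne i'\}}\,Q\,r(\omega,z')$, where
\[
Q=\frac{W(S)W(S+k+l)}{W(S+k)W(S+l)}=\exp\Big(-\sum_{0\le u<k}\ \sum_{0\le u'<l}c_W(S+u+u')\Big).
\]
So the last sum in \eqref{eq:boch} is the quadratic form on $L^2(r(\omega,\cdot))$ with kernel
\[
1-1_{\{i\ne i'\}}Q=\Big[c_W(S)kl+1_{\{i=i'\}}\Big]+\Big[1-Q-c_W(S)kl\Big]-1_{\{i=i'\}}(1-Q).
\]
The first bracket is positive semidefinite. By \eqref{eq:W}, the second is bounded in absolute value by
\[
C_{\lambda_0}\Big(\frac{kl(k+l)}{nS_0}+\frac{k^2l^2}{n^2}\Big).
\]
By \eqref{eq:mom}, $\sum_zr(\omega,z)|x|^j\le C_{\lambda_0}m(n/S_0)^j$ for $j=2,4$. So the second bracket has operator norm at most $C_{\lambda_0}/m$. The last term is block diagonal and bounded by $3kl/n$, so its norm is at most $C_{\lambda_0}/S_0$. For large $M$ we obtain $\bE(\cL f)^2\ge\frac12\cA(f)$. Applied to eigenfunctions, this shows that the auxiliary chain has gap at least $1/2$. Now \eqref{eq:Wgap} follows from Corollary \ref{cor:gc}(1).

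\emph{Step 2: atypical sizes.} Let $D_+=\{S\ge S[2]\}$ and $D_-=\{S\le S[1/2]\}$. Norms are now taken in $L^2(\mu_w)$. We claim that
\begin{equation}\label{eq:bad}
\|f\|^2\le4\,\cD_w(f)/\gamma\qquad\text{if $f$ is supported in $D_+$, or in $D_-$.}
\end{equation}
For $D_+$, take $p=\rho(S[2])$. By \eqref{eq:lln} and Corollary \ref{cor:gc}(2), the function $V(\omega)=\bE_\omega[e^{\gamma\tau_{D_+}/4}]$, computed for the $p$-chain, is finite. It is increasing, by monotonicity. On $D_+$, the birth rates for $w$ are at most those of the $p$-chain. So Lemma \ref{lem:lyap} applies.

For $D_-$, take $p=b(S[1/2]+1)/b(S[1/2])$. The corresponding $V$ is finite and decreasing, and equals $1$ outside $D_-$. Let $\omega\in D_-$ and $J=S[1/2]-S+1$. Paths of length $j<J$ are born at rate $\theta w(S+j)/w(S)\ge\theta p^j$, by \eqref{eq:rho}. Longer paths lead out of $D_-$, and their total rate in each corner is
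\[
\theta\,\frac{b(S+J)}{b(S)-b(S+1)}\ge\theta\,\frac{p^J}{1-p}=\theta\sum_{j\ge J}p^j .
\]
So $\cL V\le-\gamma V/4$ on $D_-$ for the weight $w$ as well, and \eqref{eq:bad} follows.

\emph{Step 3: gluing.} Write $1=\chi_-+\chi+\chi_+$, where these are $[0,1]$-valued functions of $S$ with Lipschitz constant $C_{\lambda_0}/S_0$, supported in $D_-$, $\{S\in I\}$ and $D_+$ respectively. For each of them,
\begin{equation}\label{eq:IMS}
\sum_{\text{births }\omega\to\omega'}\mathrm{rate}(\omega,\omega')\,\big(\chi_\bullet(\omega')-\chi_\bullet(\omega)\big)^2\le\delta:=C_{\lambda_0}/m .
\end{equation}
For the weight $w$, this holds at every $\omega$. Indeed, paths are born at total rate at most $\theta n=\lambda m$, and their lengths have second moment $O(n^2/S_0^2)$ by \eqref{eq:J}. For the weight $W$, it holds whenever $S\in I$, since the rates are at most $\theta p_0^j$ in each of $2S+1$ corners.

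From $\chi_\bullet(\omega')f(\omega')-\chi_\bullet(\omega)f(\omega)=\chi_\bullet(\omega')(f(\omega')-f(\omega))+f(\omega)(\chi_\bullet(\omega')-\chi_\bullet(\omega))$ we get
\[
\cD_w(\chi_\bullet f)\le2\cD_w(f)+2\delta\|f\|^2 .
\]
By \eqref{eq:bad}, $\|\chi_\pm f\|^2\le8(\cD_w(f)+\delta\|f\|^2)/\gamma$. Taking $f=1$ shows that $\mu_w(S\notin I)=o(1)$.

Rescale $\mu_W$ so that it agrees with $\mu_w$ on $\{S\in I\}$, and rescale $\cD_W$ accordingly. By reversibility, the weight of a birth $\omega\to\omega'$ in either Dirichlet form is the mass of $\omega'$. So births with $S(\omega')\in I$ contribute equally to $\cD_W(\chi f)$ and $\cD_w(\chi f)$. Any other birth contributes to $\cD_W(\chi f)$ only if $S(\omega)\in I$, and by \eqref{eq:IMS} these contribute at most $\delta\|f\|^2$ in total. Let $\bar f$ be the $\mu_w$-mean of $\chi f$ given $S\in I$. Then \eqref{eq:Wgap} yields
\[
\int_{\{S\in I\}}(\chi f-\bar f)^2\,d\mu_w\le\frac2\gamma\big(2\cD_w(f)+3\delta\|f\|^2\big).
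\]
Also $\bar f^2\mu_w(S\notin I)=o(1)\|f\|^2$. For $f$ of mean zero, we conclude that
\[
\|f\|^2\le3\big(\|\chi_-f\|^2+\|\chi f-\bar f\|^2+\|\chi_+f\|^2\big)\le C\,\cD_w(f)/\gamma+o(1)\|f\|^2 ,
\]
with an absolute constant $C$. This proves the proposition.
\end{proof}

\begin{proposition}\label{prop:step}
Let $\beta\in(0,a)$. There is $C<\infty$ such that for each integer $L\ge2$ there is $M<\infty$ with
\[
v(s)\le CL^{1/\beta}\,v(Ls)\qquad\text{for all $F$ and all integers }s\in[M\sqrt n,\ n/(LM)].
\]
\end{proposition}

\begin{proof}
Condition on $R^s$, and use it as the base $R_0$, with $S_0=|R_0|$. If $S_0\ge Ls$, then $R^{Ls}=R^s$ and there is nothing to prove. Otherwise, let $s'=LS_0\ge Ls$. Conditional variances decrease on average as the skeleton grows. So it suffices to show that every centred function $F$ of a uniform filling of $R_0$ satisfies
\begin{equation}\label{eq:goal}
\|F\|^2\le CL^{1/\beta}v',\qquad\text{where }v':=\bE[\Var(F\mid R^{s'})].
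\end{equation}

Let samples arrive as a Poisson process of rate $n$, and mark those outside $R_0$. The marked skeleton $\omega_t$ at time $t$ has law $\mu_w$, with $\theta=e^t-1$. It is a Markov chain in $t$. By \eqref{eq:next}, its jump rates are the birth rates divided by $\theta$. The function $f(\omega)=\bE[F\mid\omega_t=\omega]$ does not depend on $t$, and $f(\omega_t)$ is a martingale. Hence
\[
\frac{d}{d\theta}\Var f(\omega_t)=\frac{\cD_w(f)}{\theta(1+\theta)} .
\]
Let $\lambda_0=1600L^2$, and let $t_0$ correspond to $\theta_*=\lambda_0S_0^2/n^2$. Integrate over $[\theta_*,2\theta_*]$ and apply Proposition \ref{prop:gap}. The increase of $\Var f(\omega_t)$ over this interval is at least $cL^{-1/\beta}\Var f(\omega_{t_0})$, and it is at most $\bE[\Var(F\mid\omega_{t_0})]$. Therefore
\begin{equation}\label{eq:pois}
\|F\|^2\le CL^{1/\beta}\,\bE[\Var(F\mid\omega_{t_0})].
\end{equation}

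It remains to deal with trees for which $\omega_{t_0}$ is too small. Let $E=\{S(\omega_{t_0})<s'\}$ and $e(T)=\bP(E\mid T)$. Outside $E$, the skeleton $R^{s'}$ has been seen by time $t_0$. Using $1_{E^c}\bE[F\mid R^{s'}]$ as a predictor of $F$, we get
\[
\bE[\Var(F\mid\omega_{t_0})]\le v'+\bE[F^2e].
\]
Let $K=K_{s'}$. Since $0\le K\le I$, we have $\|F-KF\|^2\le v'$. By Jensen's inequality and reversibility,
\[
\bE[F^2e]\le2v'+2\,\bE[(KF)^2e]\le2v'+2\,\bE[F^2\,Ke].
\]
The number of samples by time $t_0$ is Poisson with mean $(1600+o(1))s'^2/n$. So Lemma \ref{lem:fresh}(1) gives $\max Ke=o(1)$ as $M\to\infty$. Substituting in \eqref{eq:pois} and taking $M$ large proves \eqref{eq:goal}.
\end{proof}

\section{The extreme scales, and the proofs of Theorems \ref{thm:main} and \ref{thm:scales}.}\label{sec:end}

\subsection{The finest scale.}

\begin{lemma}\label{lem:bottom}
For each $M<\infty$, all large $n$ and all $s\in[n/M,n]$, we have $v(s)\le C_M\,n\,\cE(F)$.
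\end{lemma}

\begin{proof}
Condition on $R^s$, and let $n_0=n-|R^s|$. We may assume $n_0\ge1$. Reveal the ancestral lines of the $n_0$ vertices outside $R^s$ in uniformly random order. Let $v_u$ be the expected conditional variance of $F$ when $u$ of them are left.

Suppose that $u\ge2$ are left and that the current skeleton has $S$ edges, so $n-S\le u$. Work conditionally on what has been revealed. Let $Z_x$, for $x=(i,j)$, be the number of vertices at depth $j\ge1$ in the tree that fills corner $i$. The next vertex has position $x$ with probability $Z_x/u$, given $T$. Otherwise it lies in the skeleton, which gives no information about $T$. So the next step reduces the expected variance by
\[
\frac1u\sum_x\frac{\Cov(F,Z_x)^2}{\bE Z_x}\le\frac{\Theta}{u}\Var(F),
\]
where $\Theta$ is the largest eigenvalue of the covariance matrix of the variables $Z_x/\sqrt{\bE Z_x}$. By Lemma \ref{lem:cov}, $\Theta\le1+C_M\sqrt{u/n}$. Therefore, for large $n$,
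\[
v_1\ge v_{n_0}\prod_{u=2}^{n_0}\Big(1-\frac1u\Big)\Big(1-\frac{C_M\sqrt{u/n}}{u-1}\Big)\ge\frac{c_M}{n_0}\,v_{n_0}.
\]
When one vertex $\ell$ is left, the conditional variance is $\Gamma_F(T-\ell)$ if $\ell$ is a leaf, and is $0$ otherwise. So $n_0v_1\le\bE[\sum_\ell\Gamma_F(T-\ell)\mid R^s]$. Take expectations and use \eqref{eq:form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scales}]
Choose $\beta'\in(\beta,a)$, and then $L$ so large that the factor $CL^{1/\beta'}$ in Proposition \ref{prop:step} is at most $L^{1/\beta}$. Let $M$ be the corresponding threshold. Iterate that proposition until reaching a level $s_*\in(n/(LM),n/M]$. This gives $v(s)\le(s_*/s)^{1/\beta}v(s_*)$. Now apply Lemma \ref{lem:bottom}, with $LM$ in place of $M$.
\end{proof}

\subsection{The coarsest scale, and small sets.}

\begin{lemma}\label{lem:top}
For each $M\ge1$ and all large $n$, we have $\Var F\le C_M\,v(\lceil M\sqrt n\rceil)$.
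\end{lemma}

\begin{proof}
Let $s=\lceil M\sqrt n\rceil$. We apply Harris's theorem to $\widehat K_s$, with $V(R)=|R|/s$. The drift condition is Lemma \ref{lem:fresh}(2). Let $S=|R|\le50s$, and let $D$ be an integer in $(50s,50s+\sqrt n]$. If the first fresh sample has depth $D$, then $R'^s$ is the path with $D$ edges, whatever $R$ is. Writing $d_i\le S$ for the depth of corner $i$, this happens with probability
\[
\sum_{i=1}^{2S+1}\frac{w(S+D-d_i)}{n\,w(S)}\ge\frac{c_M}{\sqrt n},
\]
by \eqref{eq:next} and \eqref{eq:rho}. So the minorisation holds, with $\nu$ uniform on these paths. Hence $\widehat K_s$ and $K_s$ have spectral gap at least $c_M$.
\end{proof}

\begin{lemma}\label{lem:small}
There are absolute constants $C_1,M_1,c>0$ such that the following holds for $M_1\sqrt n\le s\le n/M_1$. If $F$ is supported in a set $A$ with $\mu_n(A)\le\exp(-C_1(s^2/n)\log n)$, then $v(s)\ge c\|F\|^2$.
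\end{lemma}

\begin{proof}
Call a tree $R$ \emph{good} if it has at most $400s^2/n$ leaves and at most $200s$ edges. A tree in $\bT_n$ contains at most $n^k$ copies of a given $R$ with $k$ leaves. So a uniform filling of $R$ lies in $A$ with probability at most $\mu_n(A)\,n^k\,w(0)/w(|R|)$. By \eqref{eq:rho}, $w(0)/w(S)\le e^{CS^2/n}$ for $S\le n/2$. For large $C_1$, this probability is therefore at most $1/4$ whenever $R$ is good. If $|R|\le50s$, then $R'^s$ is good with probability at least $1/2$, by both parts of Lemma \ref{lem:fresh}.

Let $\widehat K_A$ be the kernel $\widehat K_s$, killed when the intermediate filling is not in $A$. It has the same non-zero eigenvalues as $1_AK_s1_A$. We have just shown that $\widehat K_A^21\le5/8$ on $\{|R|\le50s\}$. Let $V=1+|R|/(200s)$. Applying Lemma \ref{lem:fresh}(2) twice, we find that $\widehat K_A^2V\le7/8$ on this set, and that $\widehat K_A^2V\le0.98\,V$ on its complement. So the spectral radius of $\widehat K_A$ is at most $0.99$. Hence $v(s)=\|F\|^2-\langle F,K_sF\rangle\ge0.01\|F\|^2$.
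\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Fix $\beta\in(0,a)$. Theorem \ref{thm:scales} and Lemma \ref{lem:top} give
\[
t_{\rm rel}\le Cn^{1+1/(2\beta)} .
\]
Next, let $C_2\log n\le y\le n\log4$ and $s=\lfloor(ny/(C_1\log n))^{1/2}\rfloor$. If $C_2$ and $n$ are large, then $s$ is in the range of both Theorem \ref{thm:scales} and Lemma \ref{lem:small}. Together they give
\[
\Lambda(e^{-y})\ge\frac cn\Big(\frac{y}{n\log n}\Big)^{1/(2\beta)} .
\]
For all other arguments we use $\Lambda\ge1/t_{\rm rel}$. Since $|\bT_n|\le4^n$ and $1/(2\beta)>1$, the integral in \eqref{eq:GMT} is at most
\[
Ct_{\rm rel}\log n+Cn(n\log n)^{1/(2\beta)}\int_{\log n}^\infty y^{-1/(2\beta)}\,dy\le Cn^{1+1/(2\beta)}\log n .
\]
This bounds $t_\infty$, and hence $t_{\rm mix}$. Let $\beta\uparrow a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fredkin}]
Let $U+i$ be the tree obtained by inserting a leaf in the $i$th corner of $U\in\bT_{n-1}$. The Dirichlet form of leaf translation is
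\[
\cE^{\rm tr}(F)=\frac{1}{3n|\bT_n|}\sum_{U\in\bT_{n-1}}\sum_{i=1}^{2n-2}\big(F(U+i)-F(U+(i+1))\big)^2 .
\]
By \eqref{eq:form} and the Poincar\'e inequality on a path with $2n-1$ vertices, $\cE\le Cn^2\cE^{\rm tr}$. So the spectral gap and the spectral profile decrease by a factor of at most $Cn^2$. The chain holds with probability at least $1/3$, so its spectrum lies in $[-1/3,1]$ and \eqref{eq:GMT} applies.
\end{proof}

\appendix
\section{Two computations.}

The first lemma is the inequality of \cite{BCDP}, in our setting.

\begin{lemma}\label{lem:bochner}
The auxiliary chain in the proof of Proposition \ref{prop:gap} satisfies \eqref{eq:boch}.
\end{lemma}

\begin{proof}
Reversibility says that $\bE\sum_{z\in\omega}\Psi(\omega-z,z)=\bE\sum_zr(\omega,z)\Psi(\omega,z)$ for every $\Psi$. We have
\[
-\cL f(\omega)=\sum_{z\in\omega}\nabla_zf(\omega-z)-\sum_zr(\omega,z)\nabla_zf(\omega).
\]
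Square this and apply the identity, twice for the off-diagonal terms of the first sum. The weight $r_2=r(\omega,z)r(\omega+z,z')$ is symmetric in $z,z'$. With $u=\nabla_zf$, $u'=\nabla_{z'}f$ and $h=\nabla_z\nabla_{z'}f$, we obtain
\[
\bE(\cL f)^2=\cA(f)+\bE\sum_{z,z'}\Big(r_2\big[(u+h)(u'+h)-u(u'+h)-u'(u+h)\big]+r(\omega,z)r(\omega,z')uu'\Big).
\]
The square bracket equals $h^2-uu'$. Dropping $h^2$ gives \eqref{eq:boch}.
\end{proof}

\begin{lemma}\label{lem:cov}
Consider a uniform filling of a tree with $S=n-n'\ge n/M$ edges, where $n'\ge1$ and $n$ is large. Then the eigenvalue $\Theta$ in the proof of Lemma \ref{lem:bottom} is at most $1+C_M\sqrt{n'/n}$.
\end{lemma}

\begin{proof}
Let $r_j=w(S+j)/w(S)=\bE Z_{i,j}$ and $p=\rho(S)$. By \eqref{eq:rho}, $p\le\min\{1-c_M,\,3n'/n\}$ and $r_{j+k}\le r_jp^k$. Only depths $1\le j,l\le n'$ occur. Counting pairs of vertices by the depth $d$ of their last common ancestor gives
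\[
\Cov(Z_{i,j},Z_{i',l})=(r_{j+l}-r_jr_l)+1_{\{i=i'\}}\Big(r_{j\vee l}-r_{j+l}+2\sum_{d=0}^{j\wedge l-1}r_{j+l-d}\Big).
\]
Divide by $\sqrt{r_jr_l}$. The second term is then non-negative and at most $1_{\{i=i'\}}p^{|j-l|/2}(1+2\sum_{k\ge1}p^k)$. By its row sums, this matrix has norm at most $1+C_M\sqrt p$.

The first term is the tensor product of the all-ones matrix of order $2S+1$ with the matrix
\[
-\sqrt{r_jr_l}\,(1-Q_{jl}),\qquad Q_{jl}=r_{j+l}/(r_jr_l)\in[0,1].
\]
We have $1-Q_{jl}\le C_M\,jl/n'$. If $j+l\le n'/2$, this follows from $c_w\le C_M/n'$ on $[S,S+n'/2]$. Otherwise $jl\ge n'/4$, and it is trivial. The entry $j=l=1$ is non-positive, so deleting it can only increase the quadratic form. After multiplication by $2S+1$, the other entries are bounded in absolute value by $C_M\,jl\,p^{(j+l)/2-1}$, where $j+l\ge3$. Their Hilbert--Schmidt norm is at most $C_M\sqrt p$. Adding the two bounds completes the proof.
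\end{proof}

\begin{thebibliography}{99}
\bibitem{Ald93} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.}, 21:248--289, 1993.
\bibitem{Ald00} D.~Aldous. Mixing time for a Markov chain on cladograms. \emph{Combin. Probab. Comput.}, 9:191--204, 2000.
\bibitem{ALO} N.~Anari, K.~Liu and S.~Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. In \emph{Proc. FOCS}, 2020.
\bibitem{BGS} U.~Bengtzelius, W.~G\"otze and A.~Sj\"olander. Dynamics of supercooled liquids and the glass transition. \emph{J. Phys. C}, 17:5915--5934, 1984.
\bibitem{BCDP} A.-S.~Boudou, P.~Caputo, P.~Dai Pra and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.}, 232:222--258, 2006.
\bibitem{CMRT} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli. Mixing time of a kinetically constrained spin model on trees: power law scaling at criticality. arXiv:1211.5974.
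\bibitem{CS} A.~Caraceni and A.~Stauffer. Polynomial mixing time of edge flips on quadrangulations. \emph{Probab. Theory Related Fields}, 176:35--76, 2020.
\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In \emph{Proc. FOCS}, 2022.
\bibitem{FT} V.~F\'eray and L.~Teyssier. The Aldous chain on cladograms mixes in order $n^2$ steps. arXiv:2609.16955, 2026.
\bibitem{FPRW} N.~Forman, S.~Pal, D.~Rizzolo and M.~Winkel. The Aldous diffusion: a stationary evolution of the Brownian CRT. arXiv:2305.17269, 2023.
\bibitem{GMT} S.~Goel, R.~Montenegro and P.~Tetali. Mixing time bounds via the spectral profile. \emph{Electron. J. Probab.}, 11:1--26, 2006.
\bibitem{HM} M.~Hairer and J.~C.~Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser, 2011.
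\bibitem{HRE} P.~H.~W.~van der Hoek, A.~Rosa and R.~Everaers. Amoeba Monte Carlo algorithms for random trees with controlled branching activity: efficient trial move generation and universal dynamics. arXiv:2406.19547, 2024.
\bibitem{KKO} Y.~Kondratiev, T.~Kuna and N.~Ohlerich. Spectral gap for Glauber type dynamics for a special class of potentials. \emph{Electron. J. Probab.}, 18, 2013.
\bibitem{Lam} A.~Lambert. The contour of splitting trees is a L\'evy process. \emph{Ann. Probab.}, 38:348--395, 2010.
\bibitem{Leu} E.~Leutheusser. Dynamical model of the liquid-glass transition. \emph{Phys. Rev. A}, 29:2765--2773, 1984.
\bibitem{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. Second edition, AMS, 2017.
\bibitem{LMW} W.~L\"ohr, L.~Mytnik and A.~Winter. The Aldous chain on cladograms in the diffusion limit. \emph{Ann. Probab.}, 48:2565--2590, 2020.
\bibitem{Mov} R.~Movassagh. The gap of Fredkin quantum spin chain is polynomially small. Preprint, 2016.
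\bibitem{PR} G.~Perrupato and T.~Rizzo. Exact dynamical equations for kinetically-constrained-models. Preprint, 2022.
\bibitem{RW} D.~Rogers and M.~Winkel. A Ray--Knight representation of up-down Chinese restaurants. arXiv:2006.06334, 2020.
\bibitem{Schw} J.~Schweinsberg. An $O(n^2)$ bound for the relaxation time of a Markov chain on cladograms. \emph{Random Structures Algorithms}, 20:59--70, 2002.
\bibitem{SW1} Q.~Shi and M.~Winkel. Two-sided immigration, emigration and symmetry properties of self-similar interval partition evolutions. arXiv:2011.13378, 2020.
\bibitem{SW2} Q.~Shi and M.~Winkel. Up-down ordered Chinese restaurant processes with two-sided immigration, emigration and diffusion limits. arXiv:2012.15758, 2020.
\end{thebibliography}

\end{document}
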